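\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BBC}{\mathbb{C}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\KL}{KL}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Wishart Splitting and the High-SNR Capacity of the\\ Noncoherent MIMO Channel for All Antenna Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Rayleigh block-fading channel, with $M$ transmit antennas, $N$ receive antennas and coherence time $T$, is the basic model of wireless communication when neither end knows the fading.
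Its capacity at high signal-to-noise ratio $\rho$ has been known up to a vanishing error when $T=1$ or $M\le\min(N,T/2)$.
We determine it up to a vanishing error for all $T$, $M$ and $N$.
If $N\le T/2$, transmit antennas beyond the first $N$ bring no asymptotic gain.
If both $M$ and $N$ exceed $T/2$, the usual rule of transmitting on only $\lfloor T/2\rfloor$ antennas is suboptimal.
For even $T$ it loses a positive constant, given by a variational problem that does not involve $\rho$.
For odd $T$ it loses $\log\log\rho+O(1)$ nats per block, so the remainder in the Zheng--Tse formula is unbounded.
The proofs split the sample covariance matrix of the received signal into independent Wishart pieces.
\end{abstract}

\section{Introduction}\label{sec:intro}

A wireless receiver does not know the channel in advance, and whatever it learns about it must come from the signal that carries the message.
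Marzetta and Hochwald \cite{MH99} introduced the standard multiple-antenna model of this situation, in which a Gaussian fading matrix stays fixed for $T$ symbols and is then redrawn.
Statistically, the transmitter chooses a $T\times T$ covariance matrix and the receiver sees $N$ Gaussian samples with that covariance.
No formula for the capacity is known, even for one antenna at each end, and so much of the theory concerns the limit of large signal-to-noise ratio (SNR) $\rho$.

Zheng and Tse \cite{ZT02} showed that the capacity per block grows like $K(T-K)\log\rho$, where $K=\min(M,N,\lfloor T/2\rfloor)$.
They also found the constant term when $M\le N$ and $T\ge M+N$, in which case the unitary signals of \cite{HM00} are asymptotically optimal.
Yang, Durisi and Riegler \cite{YDR13} extended the expansion to all $M\le\min(N,T/2)$, using inputs with matrix Beta distributed powers.
For $T=1$, Lapidoth and Moser \cite{LM03} proved that the capacity is $\log\log\rho$ plus an explicit constant, up to $o(1)$.

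For $T\ge2$ these expansions all assume $M=K$.
Further antennas do not raise the coefficient of $\log\rho$, and it is customary to switch them off.
Whether anything is lost by doing so is the question left open by \cite{ZT02,YDR13}.
To the best of our knowledge, the expansion has not been determined in any case with $T\ge2$ and $M>K$.
In this paper we determine it in all of them.
Nothing is lost if $N\le T/2$, a positive constant is lost if $N>T/2$ and $T$ is even, and an unbounded amount is lost if $N>T/2$ and $T$ is odd.
In particular, the formula $K(T-K)\log\rho+O(1)$, which is often quoted for all $T\ge2$, already fails for $T=3$ and $M=N=2$.

A related splitting appears in covariance estimation.
Lodhia, Levin and Levina \cite{LLL} split a Wishart matrix into independent parts and recombined them by the matrix harmonic mean.
They showed that this shrinks the sample covariance, and computed the shrinkage from the matrix Beta law of one part given the sum.
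We split the received Wishart matrix in two ways.
A split by power level isolates the weak part of the signal as a limiting harmonic mean, which is Wishart with fewer degrees of freedom.
This loss of degrees of freedom is what prices the surplus antennas.
A split of the samples gives the Beta law that is optimal for the strong part, and so recovers the input of \cite{YDR13}.
We borrow from the information theory literature.
Passing to singular values and separating their scales is the method of \cite{ZT02,YDR13}, and our converse uses test densities and escape to infinity as in \cite{LM03}.
For the lower bound we apply a determinant inequality for totally positive matrices to the output density, which handles three power levels at once.

Section~\ref{sec:setup} defines the channel, and Section~\ref{sec:main} states the expansion and its consequences.
Section~\ref{sec:split} describes the two splittings.
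The lower and upper bounds are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}.
Section~\ref{sec:examples} evaluates some small cases, and Section~\ref{sec:discussion} discusses what remains open.

\section{Problem Setup}\label{sec:setup}

Logarithms are natural, $\psi$ is the digamma function, $h$ is differential entropy and $I$ is mutual information.
A \emph{standard Gaussian} matrix has i.i.d.\ circular complex normal entries of variance one.
A random Hermitian matrix is \emph{invariant} if its law is unchanged by unitary conjugation.
Eigenvalues are listed in decreasing order, and empty products equal one.
The letter $C$ denotes finite constants that depend only on $T$, $M$ and $N$.

For integers $u,v\ge 0$ with $n=\min(u,v)$, put
\[
\Gamma_k(u)=\prod_{i=1}^k(u-i)!,\qquad
\Omega_{u,v}=\Gamma_n(u)\Gamma_n(v),\qquad
J_{u,v}(\lambda)=\prod_{i=1}^n\lambda_i^{|u-v|+1}\prod_{i<j\le n}(\lambda_i-\lambda_j)^2 .
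\]
If $G$ is $u\times v$ standard Gaussian and $s>0$, the logarithms $x_i=\log\lambda_i$ of the nonzero eigenvalues of $sGG^*$ have density \cite{James64}
\begin{equation}\label{eq:laguerre}
\frac{J_{u,v}(\lambda)\exp(-\sum_i\lambda_i/s)}{\Omega_{u,v}\,s^{uv}},\qquad x_1>\dots>x_n .
\end{equation}

\begin{definition}[Noncoherent Block-Fading Channel]
The $(T,M,N)$ channel maps an input $X\in\BBC^{T\times M}$ to
\[
Y=XH+Z\in\BBC^{T\times N},
\]
where $H\in\BBC^{M\times N}$ and $Z\in\BBC^{T\times N}$ are standard Gaussian, and $X$, $H$, $Z$ are independent.
Its capacity per block is
\[
\cC_{T,M,N}(\rho)=\sup\big\{I(X;Y):\ \E\Tr XX^*\le T\rho\big\}.
\]
The capacity per channel use is $\cC_{T,M,N}(\rho)/T$.
\end{definition}

Given $X$, the output has the law of $\Sigma^{1/2}G$, where $\Sigma=\Id+XX^*$ and $G$ is $T\times N$ standard Gaussian.
Multiplying $X$ on the left by an independent Haar unitary matrix preserves $h(Y|X)$ and cannot decrease $h(Y)$.
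As in \cite{MH99}, we may therefore take $\Sigma$ to be invariant.
An input is then a law for the eigenvalues $\sigma_1\ge\dots\ge\sigma_T\ge1$ of $\Sigma$, with $\sigma_j=1$ for $j>M$ and $\E\sum_j(\sigma_j-1)\le T\rho$.

Let $L=\min(T,N)$, let $\lambda_1,\dots,\lambda_L$ be the nonzero eigenvalues of $YY^*$, and write $x_i=\log\lambda_i$.
We always realize the $\lambda_i$ as the squared singular values of $\diag(\sigma)^{1/2}G$, with $G$ independent of $\sigma$.
The next two lemmas hold for arbitrary positive $\sigma_j$.

\begin{lemma}\label{lem:xi}
There is a function $\xi$ of $G$ with $\E\xi^2<\infty$ such that $|x_i-\log\sigma_i|\le\xi$ for all $i\le L$.
\end{lemma}
\begin{proof}
Let $s_0$ be the smallest singular value of the first $L$ rows of $G$.
We have $\lambda_i\le\sigma_i\|G\|^2$, and keeping only the first $i$ rows gives $\lambda_i\ge\sigma_is_0^2$.
Take $\xi=2|\log\|G\||+2|\log s_0|$, which is square integrable by \eqref{eq:laguerre}.
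\end{proof}

\begin{lemma}\label{lem:entropy}
If $\Sigma$ is invariant, $\E|\log\sigma_j|<\infty$ for all $j$, and $Y=\Sigma^{1/2}G$, then
\begin{equation}\label{eq:entropy}
I(\Sigma;Y)=h(x)+\E\log J_{T,N}(\lambda)-N\,\E\log\det\Sigma-\log\Omega_{T,N}-TN,
\end{equation}
and every term is finite.
\end{lemma}
\begin{proof}
We have $h(Y|\Sigma)=N\,\E\log\det\Sigma+TN\log(\pi e)$.
The entropy $h(Y)$ is at least this large, and it is finite because $\E\log(1+\|Y\|)<\infty$.
The density $p$ of $Y$ depends only on $\lambda$.
Comparison with the Gaussian case \eqref{eq:laguerre} shows that $x$ has density $p\,\pi^{TN}J_{T,N}/\Omega_{T,N}$.
Taking expected logarithms gives \eqref{eq:entropy}.
Since $\E|x_i|<\infty$, neither $h(x)$ nor $\E\log J_{T,N}$ equals $+\infty$.
Their sum is finite, so both are finite.
\end{proof}

\section{Capacity Gain from Surplus Antennas}\label{sec:main}

Fix $T,M,N\ge1$, and define
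\[
K=\min\big(M,N,\lfloor T/2\rfloor\big),\qquad
m=\min\big(M,N,\lceil T/2\rceil\big),\qquad
\kappa=m-K .
\]
Thus $\kappa=1$ if $T$ is odd and $\min(M,N)>T/2$, in which case $T=2K+1$, and $\kappa=0$ otherwise.
Let
\[
\nu=\min(N,T-K),\qquad b=\max(N,T-K),\qquad \omega=\sum_{i=1}^K\psi(N-i+1).
\]
Here $\omega$ is the expected log-determinant of a $K\times K$ Wishart matrix with $N$ degrees of freedom.
The two explicit constants in the expansion are
\begin{align}
c&=K(T-K)\log\frac TK+K\nu\log\frac N\nu+b(\omega-K)
 +\log\frac{\Gamma_K(K)\Gamma_K(\nu)}{\Gamma_K(T)\Gamma_K(N)},\label{eq:c}\\
\chi&=N\psi(N-K)-N-\log\big\{K!\,(N-K-1)!\big\}.\label{eq:chi}
\end{align}
We set $c=0$ when $K=0$, and $\chi$ is used only when $\kappa=1$.

\begin{definition}[Residual Gain]\label{def:R}
Let $(T',M',N')=(T-m,M-m,N-m)$.
Write $X'$ and $Y'$ for the input and output of the $(T',M',N')$ channel, and $\Sigma'=\Id+X'X'^*$.
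The residual gain is
\[
R=\sup\big\{I(X';Y')-m\,\E\log\det\Sigma'\big\},
\]
where the supremum is over all inputs with $\E\log\det\Sigma'<\infty$.
If $\min(T',M',N')=0$, then $R=0$.
\end{definition}

There is no power constraint in this definition, and $R$ does not depend on $\rho$.
As before, $\Sigma'$ may be taken invariant.

\begin{theorem}\label{thm:main}
For all $T,M,N\ge1$ we have $R<\infty$, and as $\rho\to\infty$,
\[
\cC_{T,M,N}(\rho)=K(T-K)\log\rho+c+\kappa\,(\log\log\rho+\chi)+R+o(1).
\]
\end{theorem}

When $M=K$ we have $\kappa=R=0$, and this is the expansion of \cite{ZT02,YDR13}.
When $T=1$ it reads $\log\log\rho+N\psi(N)-N-\log(N-1)!+o(1)$, as in \cite{LM03}.
To interpret the remaining cases we need to know when $R$ vanishes.

\begin{proposition}\label{prop:R}
The residual gain is positive if and only if $T\ge2$ and $\min(M,N)>\lceil T/2\rceil$.
For fixed $T\ge2$ and $M>\lceil T/2\rceil$, it tends to infinity with $N$.
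\end{proposition}
\begin{proof}
The stated condition is equivalent to $\min(T',M',N')\ge1$, so it is necessary.
Under it we use on--off signalling, as in \cite{Verdu90}.
Let $X'$ equal a fixed rank-one matrix of squared norm $q$ with probability $\epsilon$, and zero otherwise.
If $P_q$ and $P_0$ are the two conditional output laws, then
\[
\liminf_{\epsilon\to0}\frac{I(X';Y')}{\epsilon}
\ge\liminf_{\epsilon\to0}\KL\big(P_q\,\|\,(1-\epsilon)P_0+\epsilon P_q\big)
\ge N'\{q-\log(1+q)\}.
\]
The penalty is $\epsilon\, m\log(1+q)$.
Hence $R>0$, on choosing $q$ large and then $\epsilon$ small.

For the second claim, let $X'$ be uniform on $n$ rank-one matrices with distinct norms at most one.
The columns of $Y'$ are conditionally i.i.d., so $I(X';Y')\to\log n$ as $N\to\infty$.
The penalty is at most $m\log2$, and $n$ is arbitrary.
\end{proof}

Applying Theorem~\ref{thm:main} with $M$ antennas and with $K$ antennas gives the following trichotomy.

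\begin{corollary}\label{cor:gain}
Let $T\ge2$, and let $\Delta(\rho)=\cC_{T,M,N}(\rho)-\cC_{T,K,N}(\rho)$.
\begin{enumerate}
\item[(i)] If $\min(M,N)\le T/2$, then $\Delta(\rho)\to0$.
\item[(ii)] If $\min(M,N)>T/2$ and $T$ is even, then $\Delta(\rho)\to R>0$.
\item[(iii)] If $\min(M,N)>T/2$ and $T$ is odd, then $\Delta(\rho)=\log\log\rho+\chi+R+o(1)$.
\end{enumerate}
\end{corollary}

\section{Splitting the Sample Covariance}\label{sec:split}

Divide the indices $1,\dots,T$ into a strong, a middle and a weak block,
\[
B_1=\{1,\dots,K\},\qquad B_2=\{K+1,\dots,m\},\qquad B_3=\{m+1,\dots,T\}.
\]
The middle block has $\kappa$ elements, and empty blocks are ignored throughout.
Write $i\prec j$ if $i$ lies in an earlier block than $j$.
The separation of the blocks is measured by $\varepsilon(\sigma)=\max_{i\prec j}\sigma_j/\sigma_i$, which is zero if there is only one block.
Let $D_r=\diag(\sigma_{B_r})^{1/2}$.

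\begin{lemma}\label{lem:rows}
There are matrices $G_1$, $G_2$, $G_3$, depending only on $G$, with the following properties.
The matrix $G_1G_1^*$ is $K\times K$ Wishart with $N$ degrees of freedom, $|G_2|^2$ is Gamma distributed with shape $N-K$, and $G_3$ is $T'\times N'$ standard Gaussian.
Let $\tilde x$ list the logarithms of the squared singular values of $D_1G_1$, then of $D_2G_2$, then of $D_3G_3$.
For almost every $G$,
\[
\sup_{\sigma:\ \varepsilon(\sigma)\le t}\ \max_{i\le L}|x_i-\tilde x_i|\longrightarrow0\qquad\text{as }t\to0 .
\]
\end{lemma}
\begin{proof}
Gram--Schmidt applied to the first $m$ rows of $G$ gives a unitary $V$, depending only on those rows, such that
\[
GV=\begin{pmatrix}G_1&0&0\\ *&G_2&0\\ *&*&G_3\end{pmatrix}=F\diag(G_1,G_2,G_3).
\]
Here $G_1$ and $G_2$ are square and invertible, and $F$ is block lower triangular with identity diagonal blocks.
The three laws follow from the unitary invariance of Gaussian rows.
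With $D=\diag(\sigma)^{1/2}$,
\[
DGV=(DFD^{-1})\diag(D_1G_1,D_2G_2,D_3G_3).
\]
Every entry of $DFD^{-1}-\Id$ is at most $\|F\|\sqrt{\varepsilon(\sigma)}$ in modulus.
So the ordered singular values of $DG$ and of the block diagonal matrix have ratios tending to one, uniformly in $\sigma$.
For small $\varepsilon(\sigma)$ the singular values of each block exceed those of the next, so $\tilde x$ is in decreasing order.
\end{proof}

Suppose now that $\sigma$ is random and $\varepsilon(\sigma)\to0$ in probability.
Lemmas~\ref{lem:xi} and~\ref{lem:rows} and dominated convergence give
\begin{equation}\label{eq:means}
\E\sum_{i\le K}(x_i-\log\sigma_i)\to\omega,
\qquad\text{and, if }\kappa=1,\qquad
\E(x_m-\log\sigma_m)\to\psi(N-K).
\end{equation}

\begin{remark}
The weak block is a limiting harmonic mean.
Let $S=DGG^*D$, let $P$ be the projection onto the coordinates in $B_3$, and let $S\!:\!Q=(S^{-1}+Q^{-1})^{-1}$ be half the harmonic mean, extended to singular matrices in the usual way.
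As $t\to\infty$, $S\!:\!tP$ converges to the Schur complement of the leading $m\times m$ block of $S$ \cite{AT75}, and this equals $D_3G_3G_3^*D_3$.
It has the original weak covariance, but only $N-m$ degrees of freedom, a counterpart of the shrinkage in \cite{LLL}.
The conditional entropy $h(Y|X)$ still charges the weak covariance for all $N$ samples.
The difference is the penalty $m\log\det\Sigma'$ in Definition~\ref{def:R}.
\end{remark}

The second splitting concerns the strong block, so let $K\ge1$.
Let $G_0$ be $K\times N$ standard Gaussian.
For an invariant positive definite $K\times K$ matrix $A$, independent of $G_0$, define
\[
\Psi(A)=I(A;A^{1/2}G_0)+(T-K)\,\E\log\det A .
\]
The matrix in the next lemma is the input of \cite{YDR13}.

\begin{lemma}\label{lem:beta}
There is a bounded invariant $A_*$ with $\E\Tr A_*=T$ and
\[
\Psi(A_*)+(T-K)(\omega-K)+\log\frac{\Gamma_K(K)}{\Gamma_K(T)}=c .
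\]
\end{lemma}
\begin{proof}
Take an independent copy of $G_0$ and write it as $W^{1/2}Q$.
Here $W$ is Wishart, and $Q$ has orthonormal rows, is uniformly distributed and is independent of $W$.
Split the columns after the first $\nu$, so that $W=W_1+W_2$ with independent Wishart summands.
The matrix Beta variable $B=W^{-1/2}W_1W^{-1/2}$ is a function of $Q$.
It is therefore invariant and independent of $W$, with $B\preceq\Id$ and $\E B=(\nu/N)\Id$.
Since $\nu\ge K$, $\log\det B$ is integrable.
Set
\[
s=\frac{NT}{K\nu},\qquad A_*=sB .
\]
Then $\E\Tr A_*=T$.
The squared singular values of $A_*^{1/2}G_0$ are distributed as the eigenvalues of $sW^{1/2}BW^{1/2}=sW_1$.
By \eqref{eq:laguerre}, their logarithms $x$ satisfy
\[
h(x)+\E\log J_{K,\nu}=\log\Omega_{K,\nu}+K\nu\log s+K\nu .
\]
Moreover $J_{K,N}=J_{K,\nu}\prod_i\lambda_i^{N-\nu}$ and $\E\sum_ix_i=\E\log\det A_*+\omega$.
Lemma~\ref{lem:entropy} in dimensions $K\times N$ now gives
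\[
\Psi(A_*)=\log\frac{\Gamma_K(\nu)}{\Gamma_K(N)}+K\nu\log s+(N-\nu)(\omega-K)+(T-K-\nu)\,\E\log\det A_* .
\]
Either $\nu=T-K$, or else $\nu=N$ and $A_*=(T/K)\Id$.
In both cases the last term equals $K(T-K-\nu)\log(T/K)$.
The claim follows from $\nu+b=T+N-K$.
\end{proof}

We record three identities that will be used to collect constants:
\begin{equation}\label{eq:book}
\begin{gathered}
TN-T'N'=K(\nu+b)+\kappa N,\qquad \Gamma_m(T)=\Gamma_K(T)\,(K!)^{\kappa},\\
\Omega_{T,N}/\Omega_{T',N'}=\Gamma_K(T)\Gamma_K(N)\,\big\{K!\,(N-K-1)!\big\}^{\kappa}.
\end{gathered}
\end{equation}

\section{Signalling at Three Power Levels}\label{sec:lower}

From here on we write $\ell=\log\rho$, and we set
\[
\Lambda(\rho)=K(T-K)\ell+c+\kappa(\log\ell+\chi).
\]

\begin{proposition}\label{prop:lower}
We have $\liminf_{\rho\to\infty}\{\cC_{T,M,N}(\rho)-\Lambda(\rho)\}\ge R$.
\end{proposition}

\begin{proof}
Fix $\delta\in(0,1/2)$ and a bounded residual input $X'$ with $\Sigma'$ invariant.
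If $K\ge1$, also fix an invariant $A$ with $\E\Tr A<T$ whose eigenvalues lie in a fixed compact subset of $(0,\infty)$.
Choose the three blocks of $\sigma$ independently, as follows:
\begin{itemize}
\item $\sigma_{B_1}$ is the spectrum of $\rho A$;
\item if $\kappa=1$, then $\log\sigma_m$ is uniform on $[\delta\ell,(1-\delta)\ell]$;
\item $\sigma_{B_3}$ is the spectrum of $\Sigma'$.
\end{itemize}
At most $M$ of the $\sigma_j$ differ from one.
For large $\rho$ the power constraint holds, and $\varepsilon(\sigma)=O(\rho^{-\delta})$ uniformly.

\smallskip\noindent\emph{Step 1: a pointwise bound on the output density.}
Put $\lambda_j=0$ for $L<j\le T$.
With $\cI_n$ the unitary integral defined in the Appendix, the output density is
\[
p(Y)=\pi^{-TN}\,\E_\sigma\Big[\prod_j\sigma_j^{-N}\ \cI_T(\sigma,\lambda)\Big].
\]
We bound $\cI_T$ by Lemma~\ref{lem:fischer}.
Uniformly over the support of $\sigma$,
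\[
\prod_{i\prec j}\big(\sigma_j^{-1}-\sigma_i^{-1}\big)^{-1}=(1+o(1))\,\sigma_m^{\kappa K}\det(\Sigma')^{m}.
\]
The blocks are independent, so the expectation factors, and
\begin{equation}\label{eq:pbound}
p(Y)\le(1+o(1))\,\pi^{-TN}\,\frac{\Gamma_m(T)}{\Gamma_K(K)}\,
\frac{\rho^{-KN}g_1(\lambda_{B_1}/\rho)\;g_2(\lambda_m)^{\kappa}\;g_3(\lambda_{B_3})}{\prod_{i\prec j}(\lambda_i-\lambda_j)} .
\end{equation}
Here
\[
g_1(y)=\E\big[\det(A)^{-N}\cI_K(\operatorname{spec}A,y)\big],\qquad
g_3(y)=\E\big[\det(\Sigma')^{-N'}\cI_{T'}(\operatorname{spec}\Sigma',y)\big].
\]
These two functions are bounded and continuous, and they do not depend on $\rho$.
Indeed $\pi^{-KN}g_1$ and $\pi^{-T'N'}g_3$ are the densities of $A^{1/2}G_0$ and $Y'$, written in terms of squared singular values.
If $N'=0$, the third factor in \eqref{eq:pbound} is $g_3(0)=1$.
For the middle block, extending the range of integration to $(0,\infty)$ gives
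\[
g_2(y)=\E\big[\sigma_m^{K-N}e^{-y/\sigma_m}\big]\le\frac{(N-K-1)!\;y^{K-N}}{(1-2\delta)\ell}.
\]

\smallskip\noindent\emph{Step 2: the output entropy.}
Let $\cG=\{\xi\le\delta\ell/4\}$.
On $\cG$, Lemma~\ref{lem:xi} gives $\lambda_j/\lambda_i=O(\rho^{-\delta/2})$ for $i\prec j$.
Since $T'=K$ when $\kappa=1$, the product in the denominator of \eqref{eq:pbound} is then $(1+o(1))\lambda_m^{\kappa K}\prod_{i\le K}\lambda_i^{T-K}$.
So on $\cG$,
\begin{equation}\label{eq:logp}
\begin{aligned}
-\log\{\pi^{TN}p(Y)\}\ge{}&\log\frac{\Gamma_K(K)}{\Gamma_m(T)}+KN\ell+(T-K)\sum_{i\le K}x_i-\log g_1-\log g_3\\
&+\kappa\Big\{Nx_m+\log\frac{(1-2\delta)\ell}{(N-K-1)!}\Big\}-o(1).
\end{aligned}
\end{equation}
Off $\cG$ the left side is nonnegative, because $\Sigma\succeq\Id$.
Apart from $\log g_1$ and $\log g_3$, the terms on the right are $O(\ell+\xi)$, and $\E[(\ell+\xi)\mathbf 1_{\cG^c}]\to0$ because $\E\xi^2<\infty$.
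For the two remaining terms, Lemma~\ref{lem:rows} and Fatou's lemma give
\begin{align*}
\liminf\E[-\mathbf 1_\cG\log g_1]&\ge I(A;A^{1/2}G_0)+N\,\E\log\det A+KN,\\
\liminf\E[-\mathbf 1_\cG\log g_3]&\ge I(X';Y')+N'\,\E\log\det\Sigma'+T'N' .
\end{align*}
Take expectations in \eqref{eq:logp}, use \eqref{eq:means}, and subtract
\[
h(Y|X)-TN\log\pi=KN\ell+N\,\E\log\det A+\kappa N\,\E\log\sigma_m+N\,\E\log\det\Sigma'+TN .
\]
With \eqref{eq:book}, the result is
\begin{align*}
I(X;Y)\ge{}&K(T-K)\ell+\Big\{\Psi(A)+(T-K)(\omega-K)+\log\frac{\Gamma_K(K)}{\Gamma_K(T)}\Big\}\\
&+\kappa\{\log\ell+\chi+\log(1-2\delta)\}+I(X';Y')-m\,\E\log\det\Sigma'-o(1).
\end{align*}
When $K=0$, the first line of the right side is absent.

\smallskip\noindent\emph{Step 3: removing the restrictions.}
Take $A=(1-\theta)A_*+(\theta T/2K)\Id$ with $\theta\in(0,1)$.
Then $\log\det A\ge\log\det A_*+K\log(1-\theta)$.
Mutual information is weakly lower semicontinuous, so $\liminf_{\theta\to0}\Psi(A)\ge\Psi(A_*)$.
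Likewise, replacing an arbitrary residual input by $X'\mathbf 1\{\|X'\|\le n\}$ does not increase the penalty, and loses no mutual information in the limit $n\to\infty$.
Letting $\delta\to0$ and applying Lemma~\ref{lem:beta} completes the proof.
\end{proof}

\section{Optimality of Three Power Levels}\label{sec:upper}

We repeatedly use the bound $h(x)\le-\E\log r(x)$, valid for any probability density $r$.
The first task is to show that a good input must separate into the three blocks.
Let
\[
a_j=T+1-2j\quad(j\le L),\qquad a_j=-N\quad(L<j\le T).
\]
Then $a_j\ge1$ on $B_1$, with $\sum_{j\le K}a_j=K(T-K)$, and $a_j=0$ on $B_2$.
For $j\in B_3$, either $j>M$ and $\sigma_j=1$, or $a_j\le-1$.
Indeed, $m<j\le M$ forces $m=N$ or $m=\lceil T/2\rceil$.

\begin{lemma}\label{lem:tight}
For $\ell\ge1$, every admissible input satisfies
\begin{equation}\label{eq:crude}
I(X;Y)\le K(T-K)\ell+\kappa\log\ell+C
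-\frac12\sum_{i\le K}\E\Big|\log\frac{\sigma_i}{\rho}\Big|
-\frac12\sum_{j>m}\E\log\sigma_j
-\frac\kappa2\,\PP(\mathcal B)\log\ell,
\end{equation}
where $\mathcal B=\{\dist(\log\sigma_m,\{0,\ell\})\le\sqrt\ell\}$.
If $\kappa=1$, then also
\begin{equation}\label{eq:mid}
h(x_m)\le\log\ell+C/\sqrt\ell .
\end{equation}
\end{lemma}

\begin{proof}
Bounding $\lambda_i-\lambda_j$ by $\lambda_i$ gives
\begin{equation}\label{eq:Jcrude}
\log J_{T,N}(\lambda)\le\sum_{i\le L}(T+N+1-2i)\,x_i .
\end{equation}
By Lemmas~\ref{lem:xi} and~\ref{lem:entropy} and subadditivity of entropy,
\[
I(X;Y)\le\sum_{i\le L}h(x_i)+\sum_{j\le T}a_j\,\E\log\sigma_j+C .
\]
For $i\le K$, put $u_i=\log(\sigma_i/\rho)$ and use the test density $\frac14e^{-|x-\ell|/2}$.
This gives $h(x_i)\le C+\frac12\E|u_i|$.
We then use $a_iu+|u|/2\le-|u|/2+Te^{u}$ and $\E e^{u_i}\le T+1$.
For $m<j\le L$, the test density $\frac14e^{-|x|/2}$ gives $h(x_j)\le C+\frac12\E\log\sigma_j$.
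For every $j>m$ we have $(a_j+\frac12)\log\sigma_j\le-\frac12\log\sigma_j$.
This accounts for the strong and weak blocks.

Now let $\kappa=1$, and consider the test densities
\[
r_1(x)\propto e^{-\dist(x,[0,\ell])/\sqrt\ell},\qquad
r_2(x)\propto e^{-\dist(x,\{0,\ell\})/\sqrt\ell}.
\]
Their normalizing constants are $\ell+2\sqrt\ell$ and at most $4\sqrt\ell$, respectively.
Since $\dist(x_m,[0,\ell])\le\xi+\sigma_m/\rho$, the first density gives \eqref{eq:mid}.
Next use $(r_1+r_2)/2$, bounded below by $r_2/2$ on $\mathcal B$ and by $r_1/2$ off $\mathcal B$.
On $\mathcal B$ we have $\dist(x_m,\{0,\ell\})\le\sqrt\ell+\xi$.
Hence $h(x_m)\le\log\ell-\frac12\PP(\mathcal B)\log\ell+C$, which completes \eqref{eq:crude}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:lower} and \eqref{eq:crude} show that $R<\infty$.
It remains to prove that $\limsup\{\cC_{T,M,N}(\rho)-\Lambda(\rho)\}\le R$.
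Take a sequence $\rho\to\infty$ attaining this upper limit, and invariant inputs with $I(X;Y)=\cC_{T,M,N}(\rho)-o(1)$.

\smallskip\noindent\emph{Step 1: the blocks separate.}
By Proposition~\ref{prop:lower}, the three subtracted terms in \eqref{eq:crude} stay bounded.
Thus $\E|\log(\sigma_i/\rho)|$ is bounded for $i\le K$, and $\E\log\sigma_j$ is bounded for $j>m$.
If $\kappa=1$, then $\PP(\mathcal B)\to0$, and Markov's inequality gives $\PP(\log\sigma_m>\ell+\sqrt\ell)\to0$.
So in that case $\sqrt\ell<\log\sigma_m<\ell-\sqrt\ell$ with probability tending to one.
It follows that $\varepsilon(\sigma)\to0$ in probability, and \eqref{eq:means} applies.

\smallskip\noindent\emph{Step 2: the mutual information splits.}
Let $y=(x_{m+1},\dots,x_L)$.
Bounding $\lambda_i-\lambda_j$ by $\lambda_i$ only when $i\prec j$, we obtain
\[
J_{T,N}(\lambda)\le J_{K,\nu}(\lambda_{B_1})\prod_{i\le K}\lambda_i^{b}\ \cdot\ \lambda_m^{\kappa N}\ \cdot\ J_{T',N'}(e^{y}).
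\]
Lemma~\ref{lem:entropy} and subadditivity of entropy give
\begin{equation}\label{eq:three}
I(X;Y)\le\Phi_1+\kappa\Phi_2+\Phi_3-\log\Omega_{T,N}-TN,
\end{equation}
where
\begin{align*}
\Phi_1&=h(x_{B_1})+\E\log J_{K,\nu}(\lambda_{B_1})+\E\sum_{i\le K}(bx_i-N\log\sigma_i),\\
\Phi_2&=h(x_m)+N\,\E(x_m-\log\sigma_m),\\
\Phi_3&=h(y)+\E\log J_{T',N'}(e^y)-N\,\E\sum_{j>m}\log\sigma_j .
\end{align*}

\smallskip\noindent\emph{Step 3: the strong and middle blocks.}
If $K=0$, then $\Phi_1=0$.
Otherwise use \eqref{eq:laguerre} as the test density for $x_{B_1}$, with dimensions $K\times\nu$ and scale $s\rho$, where $s=NT/(K\nu)$.
Since $\E\sum_i\lambda_i\le NT(1+\rho)$,
\[
h(x_{B_1})+\E\log J_{K,\nu}\le\log\Omega_{K,\nu}+K\nu\log(s\rho)+K\nu+o(1).
\]
Jensen's inequality gives $\E\sum_{i\le K}\log\sigma_i\le K\log(1+T\rho/K)$.
As $b\ge N$, \eqref{eq:means} yields
\begin{equation}\label{eq:phi1}
\Phi_1\le\log\Omega_{K,\nu}+K\nu\log(s\rho)+K\nu+b\omega+K(b-N)\log(T\rho/K)+o(1).
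\end{equation}
If $\kappa=1$, then by \eqref{eq:mid} and \eqref{eq:means},
\begin{equation}\label{eq:phi2}
\Phi_2\le\log\ell+N\psi(N-K)+o(1).
\end{equation}

\smallskip\noindent\emph{Step 4: the weak block.}
We claim that, along a subsequence,
\begin{equation}\label{eq:phi3}
\limsup\Phi_3\le R+\log\Omega_{T',N'}+T'N' .
\end{equation}
If $L=m$, then $y$ is empty and $\Phi_3\le0$, which suffices.
Otherwise, by Step 1 we may pass to a subsequence along which $\sigma_{B_3}$ converges in law to some $\sigma'$.
Fatou's lemma gives $\E\log\sigma'_j<\infty$.
At most $M'$ entries of $\sigma'$ exceed one, so $\sigma'$ is the spectrum of an invariant $\Sigma'$ allowed in Definition~\ref{def:R}.
By Lemma~\ref{lem:rows}, $(\sigma_{B_3},y)$ converges in law to $(\sigma',y')$, where $y'$ lists the logarithms of the squared singular values of the corresponding output $Y'$.

Let $r(y)=\prod_j\frac14e^{-|y_j|/2}$, and write
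\[
\Phi_3=-\KL(\operatorname{law}y\,\|\,r)+\E\varphi(\sigma_{B_3},y),\qquad
\varphi=-\log r(y)+\log J_{T',N'}(e^y)-N\sum_{j>m}\log\sigma_j .
\]
The function $\varphi$ is upper semicontinuous.
Lemma~\ref{lem:xi}, together with \eqref{eq:Jcrude} in dimensions $T'\times N'$, gives
\[
\varphi\le C(1+\xi)+\sum_{j>m}\big(a_j+\tfrac12\big)\log\sigma_j\le C(1+\xi).
\]
So the positive parts of $\varphi$ are uniformly integrable, and $\limsup\E\varphi\le\E\varphi(\sigma',y')$.
Relative entropy is weakly lower semicontinuous.
Therefore
\begin{align*}
\limsup\Phi_3&\le h(y')+\E\log J_{T',N'}(e^{y'})-N\,\E\log\det\Sigma'\\
&=I(X';Y')-m\,\E\log\det\Sigma'+\log\Omega_{T',N'}+T'N',
\end{align*}
where the equality is Lemma~\ref{lem:entropy} for the residual channel.
This proves \eqref{eq:phi3}.

Finally, insert \eqref{eq:phi1}--\eqref{eq:phi3} into \eqref{eq:three}.
Using \eqref{eq:book}, $\Omega_{K,\nu}=\Gamma_K(K)\Gamma_K(\nu)$ and $\nu+b-N=T-K$, the right side becomes $\Lambda(\rho)+R+o(1)$.
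\end{proof}

\begin{remark}
Step 1 applies to any family of invariant inputs within a bounded distance of capacity.
Such inputs have $K$ eigenvalues of order $\rho$ and $T-m$ eigenvalues of order one.
When $\kappa=1$, the remaining eigenvalue satisfies $\sigma_m\to\infty$ and $\sigma_m/\rho\to0$ in probability.
\end{remark}

\section{Examples}\label{sec:examples}

We evaluate one instance of each part of Corollary~\ref{cor:gain}, writing $\gamma_E$ for Euler's constant.
With $T=4$ and two receive antennas, every $M\ge2$ gives the same expansion,
\[
\cC_{4,M,2}(\rho)=4\log\rho+\log(4/3)-2-4\gamma_E+o(1).
\]

With $T=2$ and two antennas at each end,
\[
\cC_{2,2,2}(\rho)=\log\rho+2\log2-2\gamma_E+R+o(1).
\]
Here $R>0$ is the supremum of $I(X';Y')-\E\log(1+|X'|^2)$ for the scalar memoryless Rayleigh channel.
Rare pulses on the second antenna already improve the constant, however large $\rho$ is.

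With $T=3$ and two antennas at each end,
\[
\cC_{3,2,2}(\rho)=2\log\rho+\log\log\rho+\log(9/2)-2-4\gamma_E+o(1).
\]
The double logarithm has a simple explanation.
Give the second beam power $\rho^\alpha$ with $0<\alpha<1$.
It interferes with the first beam, at a cost of $\alpha\log\rho$ nats, and its own direction carries $\alpha\log\rho$ nats.
The two effects cancel for every $\alpha$.
The transmitter is therefore free to signal with $\alpha$ itself, and the receiver can distinguish on the order of $\log\rho$ values.

\section{Discussion}\label{sec:discussion}

The high-SNR behaviour of the channel is governed by the coefficients $a_j$, which measure the value of power placed in the $j$th eigenvalue of the input.
\begin{itemize}
\item Eigenvalues with $a_j>0$ take power of order $\rho$, and produce the terms found in \cite{ZT02,YDR13}.
\item An eigenvalue with $a_j=0$ is available exactly when $T$ is odd and $\min(M,N)>T/2$. It contributes $\log\log\rho$. The case $T=1$ of \cite{LM03} is the first member of this family.
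\item Eigenvalues with $a_j<0$ stay bounded in probability. They still add a positive constant whenever the receiver has samples left over to observe them.
\end{itemize}

The expansion is fully explicit unless $T\ge2$ and $\min(M,N)>\lceil T/2\rceil$.
In that range $R$ is the value of a capacity--cost problem for a smaller channel, and we have no closed form for it.
We also give no rate for the $o(1)$ term.
Since $\log\log\rho$ grows slowly and $\chi$ can be negative, the expansion for odd $T$ need not be accurate at practical SNR, and nonasymptotic bounds would be useful.
Spatially correlated fading, for which the output loses the invariance used here, is another natural next case.

\appendix
\section{Technical Results}

For $\sigma\in(0,\infty)^n$ and $\lambda\in[0,\infty)^n$, define
\[
\cI_n(\sigma,\lambda)=\int_{U(n)}\exp\big\{-\Tr\big(U\diag(\sigma)^{-1}U^*\diag(\lambda)\big)\big\}\,dU,
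\]
where $dU$ is Haar probability measure.
When both vectors are strictly decreasing, the Harish-Chandra--Itzykson--Zuber formula \cite{IZ80} states that
\begin{equation}\label{eq:hciz}
\cI_n(\sigma,\lambda)=\Gamma_n(n)\,
\frac{\det\big[e^{-\lambda_i/\sigma_j}\big]_{i,j\le n}}{\prod_{i<j}(\lambda_i-\lambda_j)(\sigma_j^{-1}-\sigma_i^{-1})} .
\end{equation}

We also need two classical facts about total positivity \cite{Pinkus}.
First, if $u_1>\dots>u_n$ and $v_1>\dots>v_n$, then every minor of $[e^{u_iv_j}]$ is positive.
Second, a square matrix $E$ whose minors are all nonnegative satisfies the generalized Hadamard inequality
\[
\det E\le\det E[1,\dots,k]\,\det E[k+1,\dots,n],
\]
where the brackets denote principal submatrices.

\begin{lemma}\label{lem:fischer}
Let $\sigma$ and $\lambda$ be nonincreasing vectors of length $T$, with $\sigma_i>\sigma_j$ and $\lambda_i>\lambda_j$ whenever $i\prec j$.
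Then
\[
\cI_T(\sigma,\lambda)\le\frac{\Gamma_m(T)}{\Gamma_K(K)}\,
\frac{\prod_{r=1}^3\cI_{|B_r|}(\sigma_{B_r},\lambda_{B_r})}{\prod_{i\prec j}(\lambda_i-\lambda_j)(\sigma_j^{-1}-\sigma_i^{-1})} .
\]
\end{lemma}
\begin{proof}
Both sides are continuous, so we may assume that both vectors are strictly decreasing.
Then $[e^{-\lambda_i/\sigma_j}]$ is totally positive, and its determinant is at most the product of the determinants of its three diagonal blocks.
Apply \eqref{eq:hciz} to the whole matrix and to each block.
The factors for pairs within a block cancel, and the constant is $\Gamma_T(T)/\{\Gamma_K(K)\Gamma_{T'}(T')\}=\Gamma_m(T)/\Gamma_K(K)$.
\end{proof}

\end{document}
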